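\documentclass{elsarticle} \journal{arXiv}
\usepackage[a4paper, margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{{\noindent \bf Proof.}}{\qed\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dom}{\mathcal D}
\newcommand{\bL}{\mathrm L}
\newcommand{\bR}{\mathrm R}
\newcommand{\bD}{\mathrm D}
\newcommand{\bN}{\mathrm N}
\newcommand{\bS}{\mathrm{N^*}}
\newcommand{\Y}[1]{Y^{\mathrm{#1}}}
\newcommand{\Cl}{\partial^\psi_+}
\newcommand{\Cr}{\partial^\psi_-}
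\newcommand{\RLl}{D^\psi_+}

\begin{document}

\begin{frontmatter}
\title{Boundary conditions for one-sided L\'evy processes on an interval: a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baeumer, Kov\'acs and Toniazzi identified the backward and forward generators of a recurrent one-sided L\'evy process that is killed, reflected or fast-forwarded at each end of an interval. Their proof combines finite difference schemes, continuity of path maps in the Skorokhod topology and known resolvent formulae. We prove the same theorem, under the same hypothesis, by one application of It\^o's formula that covers every combination of boundary conditions.

A function in the domain of the backward operator has an explicit harmonic extension beyond the interval, and the nonlocal boundary condition makes this extension bounded. Fast-forwarding is then handled by optional stopping. The forward generator follows from the commutativity of convolution.
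\end{abstract}

\begin{keyword} nonlocal boundary condition, spectrally positive L\'evy process, scale function, time change, martingale problem
\MSC[2020]{60J35; 60J50; 60G51; 35S15}
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Many nonlocal evolution equations are the Kolmogorov equations of a jump process \cite{MS12}. On a bounded domain, the boundary condition then records what is done to a particle that tries to leave. When jumps are present there are several inequivalent ways to keep it inside, among them censoring \cite{BBC03}, reflecting \cite{AAGP15} and fast-forwarding \cite{PZ17}, which erases the time spent outside. For the spectrally positive stable process of index $\alpha\in(1,2)$, Baeumer, Kov\'acs and Sankaranarayanan \cite{BKS18} matched killing, reflecting and fast-forwarding with boundary conditions for fractional derivatives. Baeumer, Kov\'acs and Toniazzi \cite{BKT1,BKT2} extended this correspondence to one-sided processes without scaling.

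The aim of this article is a short, self-contained proof of the main theorem of \cite{BKT2}. Let $Y$ be a recurrent spectrally positive L\'evy process of unbounded variation with no Gaussian part, and let $\psi$ be its Laplace exponent. Assign a letter $\bL$ to the endpoint $-1$ and a letter $\bR$ to the endpoint $1$, each chosen from $\{\bD,\bN,\bS\}$. Let $\Omega$ be $[-1,1]$ with the endpoints of type $\bD$ removed. The following is \cite[Theorem 1.1]{BKT2}; it is restated and proved as Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
For each of the nine choices of $\mathrm{LR}$, the modification $\Y{LR}$ of $Y$ is a Feller process on $\Omega$. Its backward generator on $C_0(\Omega)$ and its forward generator on $L^1[-1,1]$ are the operators in Table \ref{tab:main}.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Process & Forward generator $G^+$ & Backward generator $G^-$\\
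\hline
1. $\Y{DD}$ & $(\Cl,\mathrm{DD})$ & $(\Cr,\mathrm{DD})$\\
2. $\Y{DN}$, $\Y{DN^*}$ & $(\Cl,\mathrm{DN})$ & $(\Cr,\mathrm{DN})$\\
3. $\Y{ND}$ & $(\Cl,\mathrm{ND})$ & $(\Cr,\mathrm{ND})$\\
4. $\Y{NN}$, $\Y{NN^*}$ & $(\Cl,\mathrm{NN})$ & $(\Cr,\mathrm{NN})$\\
5. $\Y{N^*D}$ & $(\RLl,\mathrm{N^*D})$ & $(\Cr,\mathrm{N^*D})$\\
6. $\Y{N^*N}$, $\Y{N^*N^*}$ & $(\RLl,\mathrm{N^*N})$ & $(\Cr,\mathrm{N^*N})$\\
\hline
\end{tabular}
\caption{\label{tab:main}The modified processes and their generators. The operators are specified in Definition \ref{def:ops} and the processes in Section \ref{sec:proc}.}
\end{table}

In words, $\Y{LR}$ is obtained from $Y$ by three operations, in this order.
\begin{enumerate}
\item Reflect the path at the endpoints of type $\bS$.
\item Erase the time it spends at or beyond the endpoints of type $\bN$.
\item Kill it when it reaches or passes an endpoint of type $\bD$.
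\end{enumerate}

The original proof has two parts. In \cite{BKT1}, Gr\"unwald type schemes are embedded in Feller processes, and their convergence is used to show that the operators generate semigroups. In \cite{BKT2}, the limits are identified by characterising the continuity points of the fast-forwarding map in the $J_1$ topology. Some of the schemes need extra regularity of $\psi$, and cases 1, 2, 5 and 6 are settled with known resolvent formulae, for which see \cite{Ber97,Pis03,Pis04}. Such formulae were used earlier by Patie and Simon \cite{PS12} to describe the generator domains of reflected stable processes. Fast-forwarding can also be approached through the occupation time identities of Li and Palmowski \cite{LP18}, and Noba and P\'erez \cite{NP26} note that their extension of these identities can be adapted to time changes. That route also rests on the classical exit and resolvent formulae.

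The proof below uses no result of \cite{BKT1,BKT2}, no approximating process, and no exit or resolvent formula. Its inputs are standard stochastic calculus, the Hille--Yosida theorem and three basic facts about $Y$, listed in Section \ref{sec:prelim}. It does not give the convergence of the numerical schemes or the Skorokhod continuity results, which are separate contributions of \cite{BKT1,BKT2}.

The main step is Proposition \ref{prop:mart}. Measure distance from the endpoint $1$, and let $W$ be the scale function. A function $f$ with $G^-f=h$ has the form
\[
f=b+cW+W\star h .
\]
The right-hand side makes sense on the whole line and is harmonic past the endpoint $-1$, so the martingale associated with it has no drift term during the erased time. The fast-forwarding condition at $-1$ reads $c+\int h=0$. It cancels the growth of $W$ and leaves a bounded function, so the martingale can be sampled along the new clock.

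Several ingredients come from earlier work. The description of the domains by the scale function, and their resolvents, are due to \cite{BKS18,BKT1}; we rederive them in a form that is symmetric in $\bL$ and $\bR$. Martingale methods for reflected one-sided processes appear in \cite{KP05,BDP11}. Harmonic extension is the classical way to find the generator of a trace process and goes back to Molchanov and Ostrovskii; see the survey \cite{Kwa24}. The passage from a martingale problem to the Markov property follows \cite[Theorem 4.4.1]{EK86}.

Section \ref{sec:prelim} collects the facts we quote. Section \ref{sec:ops} solves the resolvent equations, Section \ref{sec:proc} shows that the modified processes solve the corresponding martingale problems, and Section \ref{sec:main} combines the two.

\section{Preliminaries}\label{sec:prelim}

We write $\star$ for convolution on $\R$. Inside a convolution, a function defined on a subinterval is extended by zero, and $1$ denotes the indicator of $(0,\infty)$. Thus $1\star h(x)=\int_0^xh(y)\,\dd y$ for $h$ supported in $[0,\infty)$.

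\subsection{Stochastic processes}
Our only assumption is the hypothesis of \cite{BKT2}, which describes the class of processes in Theorem \ref{thm:intro}.
\begin{description}
\item[(H0)] The measure $\phi$ on $(0,\infty)$ satisfies $\int(y^2\wedge y)\,\phi(\dd y)<\infty$ and $\int_{(0,1)}y\,\phi(\dd y)=\infty$, and the L\'evy process $Y$ satisfies
\[
\E\big[e^{-\xi(Y_t-Y_0)}\big]=e^{t\psi(\xi)},\qquad \psi(\xi)=\int\big(e^{-\xi y}-1+\xi y\big)\,\phi(\dd y),\qquad \xi\ge0 .
\]
\end{description}
Put $X=1-Y$, and let $(\mathcal F_t)$ be its natural filtration with the usual augmentation. Then $X$ is a martingale with no continuous part and no upward jumps. We use two of its path properties.
\begin{description}
\item[(F1)] Almost surely $\limsup_{t\to\infty}X_t=\infty$ and $\liminf_{t\to\infty}X_t=-\infty$ \cite[Corollary VII.2]{Ber96}.
\item[(F2)] Almost surely $X_t-X_0$ takes both positive and negative values at arbitrarily small times \cite[Theorem 6.5]{Kyp06}.
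\end{description}

\subsection{The scale function and semigroups}
For $x>0$ let $\Phi(x)=\int(y-x)^+\phi(\dd y)=\int_x^\infty\phi((y,\infty))\,\dd y$. This function is non-increasing and integrable near $0$, and its Laplace transform is $\psi(\xi)/\xi^2$. The third fact we quote is \cite[Theorem 2.1, Lemmas 2.4 and 3.1]{KKR12}.
\begin{description}
\item[(F3)] There is a continuous function $W$ on $\R$, zero on $(-\infty,0]$, strictly increasing and $C^1$ on $(0,\infty)$, whose Laplace transform is $1/\psi$.
\end{description}
In particular $W=1\star W'$. Comparing Laplace transforms gives
\begin{equation}\label{eq:sonine}
\Phi\star W=1\star1,\qquad \Phi\star W'=1\quad\text{a.e. on }(0,\infty).
\end{equation}
Choose $\delta>0$ with $\Phi(\delta)>0$. The second identity implies $\Phi(\delta)\big(W(x)-W(x-\delta)\big)\le1$ for almost every $x$, and hence for every $x$. Therefore
\begin{equation}\label{eq:incr}
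\sup_{x\in\R}\big(W(x)-W(x-r)\big)<\infty\quad\text{for each }r>0 .
\end{equation}

We use the Hille--Yosida theorem in the following form \cite[Theorem 1.2.6]{EK86}. Let $G$ be a densely defined operator on a Banach space. Suppose that, for every $q>0$, the operator $q-G$ maps its domain bijectively onto the space and $\|q(q-G)^{-1}\|\le1$. Then $G$ generates a strongly continuous contraction semigroup $P$, and $(q-G)^{-1}=\int_0^\infty e^{-qt}P_t\,\dd t$.

\section{Caputo and Riemann--Liouville type operators}\label{sec:ops}

This section is purely analytic. We reduce all twelve operators of Table \ref{tab:main} to one pair of equations, and then compute their resolvents. Here $\bR\in\{\bD,\bN\}$, since the table assigns the same operators to $\bR=\bS$ as to $\bR=\bN$.

\subsection{Boundary conditions and domains}

The operators are those of \cite[Section 1.1]{BKT1}.

\begin{definition}\label{def:ops}
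The operators $\Cl$, $\Cr$ and $\RLl$ send $f\in L^1[-1,1]$ to the derivative of its \emph{flux}, which is, respectively,
\[
\int_{-1}^x\Phi(x-y)f'(y)\,\dd y,\qquad \int_x^1\Phi(y-x)f'(y)\,\dd y,\qquad \frac{\dd}{\dd x}\int_{-1}^x\Phi(x-y)f(y)\,\dd y .
\]
Every function that is differentiated must have an absolutely continuous version on $[-1,1]$. Boundary values are limits of continuous versions. The boundary conditions at an endpoint are as follows.
\begin{enumerate}[(i)]
\item $\bD$: the function $f$ vanishes.
\item $\bN$: the flux vanishes.
\item $\bS$: for $\Cr$, the derivative $f'$ vanishes; for $\RLl$, the flux vanishes.
\end{enumerate}
The backward operator $G^-=(\Cr,\mathrm{LR})$ acts on all $f\in C_0(\Omega)$ that satisfy $\bL$ at $-1$ and $\bR$ at $1$, and whose image lies in $C_0(\Omega)$. The forward operator $G^+$ is defined in the same way on $L^1[-1,1]$, using $\Cl$ if $\bL\ne\bS$ and $\RLl$ if $\bL=\bS$.
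\end{definition}

\begin{remark}[Convention]\label{rmk:coord}
Put $a=2$. From now on we identify a function $f$ in the backward problem with $x\mapsto f(1-x)$, and a function $p$ in the forward problem with $x\mapsto p(x-1)$. Both are defined on $[0,a]$, and $\Omega$ is transported along with $f$. Thus $G^-$ has the condition $\bR$ at $0$ and $\bL$ at $a$, while $G^+$ has $\bL$ at $0$ and $\bR$ at $a$. Both $\Cr$ and $\Cl$ become $\partial^\psi f=(\Phi\star f')'$, and $\RLl$ becomes $D^\psi f=(\Phi\star f)''$. Up to sign, the fluxes are $\Phi\star f'$ and $(\Phi\star f)'$. The pairing $\int_{-1}^1fp$ becomes
\[
\langle f,p\rangle=f\star p\,(a).
\]
\end{remark}

\begin{lemma}\label{lem:inv}
Let $f,h\in L^1[0,a]$.
\begin{enumerate}[(i)]
\item $\partial^\psi f=h$ if and only if $f=b+cW+W\star h$ for some $b,c\in\R$.
\item $D^\psi f=h$ if and only if $f=bW'+cW+W\star h$ for some $b,c\in\R$.
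\end{enumerate}
In both cases the flux of $f$ is $c+1\star h$.
\end{lemma}
\begin{proof}
Convolution with $\Phi$ is injective on $L^1[0,a]$, because $\Phi\star u=0$ implies $1\star u=W'\star\Phi\star u=0$. The equation $\partial^\psi f=h$ says that $\Phi\star f'=c+1\star h$ for some $c$. By \eqref{eq:sonine} the right-hand side is $\Phi\star(cW'+W'\star h)$, which proves (i). The equation $D^\psi f=h$ says that $\Phi\star f=b+1\star(c+1\star h)$ for some $b,c$. Now the right-hand side is $\Phi\star(bW'+cW+W\star h)$, which proves (ii).
\end{proof}

Define
\[
k_\bD=W,\qquad k_\bN=1,\qquad k_{\bS}=W',\qquad
m=\begin{cases}k_\bL(a),&\bR=\bD,\\ 1,&\mathrm{LR}=\mathrm{DN},\\ 0,&\mathrm{LR}\in\{\mathrm{NN},\mathrm{N^*N}\}.\end{cases}
\]

\begin{lemma}\label{lem:dom}
Let $f,h\in C_0(\Omega)$. Then $f\in\Dom(G^-)$ and $G^-f=h$ if and only if, for some $\gamma\in\R$,
\begin{equation}\label{eq:dom}
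f=\gamma k_\bR+W\star h\qquad\text{and}\qquad \gamma m+k_\bL\star h\,(a)=0 .
\end{equation}
The same holds for $G^+$ and $f,h\in L^1[0,a]$, with $k_\bL$ and $k_\bR$ exchanged.
\end{lemma}
\begin{proof}
In Lemma \ref{lem:inv}, the condition $\bD$ at $0$ means $b=0$, and zero flux at $0$ means $c=0$. Call the remaining constant $\gamma$. This gives the first equation for both operators.

At $a$, the conditions $\bD$ and $\bN$ require $f(a)$ and $c+1\star h(a)$, respectively, to vanish. For $G^-$, the condition $\bS$ requires $f'(a)=cW'(a)+W'\star h(a)$ to vanish; here $f'$ is continuous on $(0,a]$ because $h$ is bounded. Now $c=\gamma$ if the condition at $0$ is $\bD$, and $c=0$ otherwise. In every case we obtain the second equation.
\end{proof}

\subsection{Resolvents and duality}

For $q>0$ let
\[
W^{(q)}=\sum_{n\ge0}q^nW^{\star(n+1)},\qquad Eu=u+qW^{(q)}\star u .
\]
The series converges uniformly on $[0,a]$, since $W^{\star(n+1)}(x)\le W(a)^{n+1}x^n/n!$. The operator $E$ inverts $u\mapsto u-qW\star u$, both on $C[0,a]$ and on $L^1[0,a]$. It commutes with convolutions, and $EW=W^{(q)}$. Set
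\[
\kappa=m+q\,k_\bL\star Ek_\bR\,(a)=m+q\,k_\bR\star Ek_\bL\,(a).
\]
All terms are non-negative, so $\kappa\ge q\,k_\bL\star k_\bR(a)>0$.

\begin{proposition}\label{prop:res}
For every $q>0$, the operators $q-G^-$ and $q-G^+$ map their domains bijectively onto $C_0(\Omega)$ and $L^1[0,a]$, respectively. Their inverses are
\begin{equation}\label{eq:res}
R^-_qg=\frac{\langle g,Ek_\bL\rangle}{\kappa}\,Ek_\bR-W^{(q)}\star g,\qquad
R^+_qp=\frac{\langle Ek_\bR,p\rangle}{\kappa}\,Ek_\bL-W^{(q)}\star p,
\end{equation}
and $\langle R_q^-g,p\rangle=\langle g,R_q^+p\rangle$. Moreover, $\Dom(G^+)$ is dense in $L^1[0,a]$.
\end{proposition}
\begin{proof}
Let $g\in C_0(\Omega)$ and substitute $h=qf-g$ in \eqref{eq:dom}. The first equation is equivalent to $f=\gamma Ek_\bR-W^{(q)}\star g$. Then $h=q\gamma Ek_\bR-Eg$, and the second equation becomes $\gamma\kappa=\langle g,Ek_\bL\rangle$. So there is exactly one solution, namely $f=R_q^-g$. It is continuous, and by \eqref{eq:dom} it vanishes at the endpoints of type $\bD$. Hence $f$ and $h$ belong to $C_0(\Omega)$.

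The same computation in $L^1[0,a]$, with $k_\bL$ and $k_\bR$ exchanged, gives $R_q^+$. Both $\langle R_q^-g,p\rangle$ and $\langle g,R_q^+p\rangle$ equal
\[
\kappa^{-1}\langle g,Ek_\bL\rangle\langle Ek_\bR,p\rangle-W^{(q)}\star g\star p\,(a).
\]

Finally, let $p\in C_c^\infty(0,a)$. Its flux $\Phi\star p'$ is smooth and vanishes near $0$. So $p\in\Dom(G^+)$ as soon as
\[
\Phi\star p'(a)=-\int_0^a\phi((y,\infty))\,p(a-y)\,\dd y=0 .
\]
This linear functional is unbounded for the $L^1$ norm, because $\phi((0,\infty))=\infty$. Its kernel is therefore $L^1$-dense in $C_c^\infty(0,a)$, and hence in $L^1[0,a]$.
\end{proof}

\section{Boundary modifications of the one-sided process}\label{sec:proc}

We construct $U=1-\Y{LR}$ from $X=1-Y$, and then show that it solves the martingale problem for $G^-$. As in Remark \ref{rmk:coord}, the endpoint $0$ has type $\bR$ and the endpoint $a$ has type $\bL$. All nine choices are allowed, and $X_0=x\in\Omega$.

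\subsection{Reflecting \texorpdfstring{($\bS$)}{(N*)}}

Let
\[
V=X+\eta_0-\eta_a
\]
be the Skorokhod reflection of $X$ at the endpoints of type $\bS$ (see \cite{KLRS07} for two barriers). Thus $\eta_0$ and $\eta_a$ are adapted, c\`adl\`ag, non-decreasing and start at zero, and $\dd\eta_z$ is carried by $\{t:V_t=z\}$. If $0$ is reflecting then $V\ge0$, and otherwise $\eta_0\equiv0$. If $a$ is reflecting then $V\le a$, and otherwise $\eta_a\equiv0$.

Since $X$ has no upward jumps, $\eta_a$ is continuous. Moreover $V_t=V_{t-}+\Delta X_t$, except that a negative value is replaced by $0$ when $0$ is reflecting. In particular $V$ has no upward jumps.

\begin{lemma}\label{lem:ito}
Let $F\in C^2(\R)$ be constant on a half-line $(-\infty,r]$, with $r=0$ if $0$ is reflecting. Then
\[
F(V_t)-\int_0^t\Phi\star F''(V_s)\,\dd s+F'(a)\,\eta_a(t)
\]
is a local martingale.
\end{lemma}
\begin{proof}
The assumption gives $F(V_s)=F(V_{s-}+\Delta X_s)$. It also gives $F'(0)=0$ if $0$ is reflecting, so the continuous part of $\eta_0$ does not contribute to It\^o's formula. That formula therefore reads
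\begin{align*}
F(V_t)={}&F(V_0)+\int_0^tF'(V_{s-})\,\dd X_s-F'(a)\,\eta_a(t)\\
&+\sum_{s\le t}\big(F(V_{s-}+\Delta X_s)-F(V_{s-})-F'(V_{s-})\Delta X_s\big).
\end{align*}
The stochastic integral is a local martingale. By Taylor's formula and Fubini's theorem,
\[
\int\big(F(z-y)-F(z)+yF'(z)\big)\,\phi(\dd y)=\int\!\!\int_0^y(y-u)F''(z-u)\,\dd u\,\phi(\dd y)=\Phi\star F''(z).
\]
The integral of the absolute value is at most $\Phi\star|F''|(z)$, which is bounded on every half-line $(-\infty,j]$. Hence the sum has compensator $\int_0^t\Phi\star F''(V_s)\,\dd s$.
\end{proof}

\subsection{Fast-forwarding \texorpdfstring{($\bN$)}{(N)} and killing \texorpdfstring{($\bD$)}{(D)}}

Attach the half-line $(-\infty,0]$ to the endpoint $0$, and the half-line $[a,\infty)$ to the endpoint $a$. Let $I$ be the complement of the half-lines of type $\bN$, and let $K$ be the union of those of type $\bD$. Then $I$ is open, $K$ is closed and $K\subset I$. Define
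\[
A_t=\int_0^t\mathbf 1_I(V_s)\,\dd s,\qquad \tau_t=\inf\{s>0:A_s>t\},\qquad \zeta=\inf\{t\ge0:V_t\in K\}.
\]
Since $A$ is continuous, $A_s>t$ if and only if $s>\tau_t$. In particular each $\tau_t$ is a stopping time. For bounded Borel $\varphi$ we have the change of variables
\begin{equation}\label{eq:cov}
\int_0^t\varphi(V_s)\,\dd A_s=\int_0^{A_t}\varphi(V_{\tau_u})\,\dd u .
\end{equation}

\begin{definition}
The process $U=1-\Y{LR}$ equals $V_{\tau_t}$ until the first time that $V_{\tau_t}\in K$. From then on it stays in a cemetery state, where all functions are set to zero.
\end{definition}

In \cite{BKT2} the process $\Y{NN}$ is fast-forwarded at one endpoint after the other. This gives the same process: by \eqref{eq:cov} the composition of the two clocks is $A$, so the composition of their inverses is $\tau$.

\begin{lemma}\label{lem:paths}
The following hold almost surely.
\begin{enumerate}[(i)]
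\item Every $\tau_t$ is finite, and $\tau_0=0$.
\item The lifetime of $U$ is $A_\zeta$. That is, $U_t=V_{\tau_t}\in\Omega$ if $\tau_t<\zeta$, and $U_t$ is the cemetery otherwise.
\item If $0$ is reflecting, then $\{t:V_t=0\}$ has Lebesgue measure zero.
\end{enumerate}
In particular $U$ is c\`adl\`ag and $U_0=x$.
\end{lemma}
\begin{proof}
(i) If $V>0$ on $[s,\infty)$, then $\eta_0$ is constant there and $V_t-V_s\le X_t-X_s$, which contradicts (F1). Similarly, $V$ cannot stay below $a$ forever. As $V$ has no upward jumps, it visits $a/2$ at arbitrarily late times. After each visit it has the increments of $X$ until it leaves $(0,a)$. By the strong Markov property of $X$, successive sojourns of this kind have independent, identically distributed, positive lengths. Hence $A_\infty=\infty$.

If $x\in I$, then $\tau_0=0$ by right continuity. Otherwise $x$ is an endpoint of type $\bN$, so $V=X$ for small times, and $\tau_0=0$ by (F2) and right continuity.

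(ii) We have $t<A_\zeta$ if and only if $\tau_t<\zeta$. For such $t$, right continuity gives $V_{\tau_t}\in\overline I\setminus K$, so $V_{\tau_t}\in\Omega$. If $\zeta<\infty$, then $V_\zeta$ lies in $K$, and hence in the open set $I$. So $A$ increases immediately after $\zeta$, which gives $\tau_{A_\zeta}=\zeta$. Thus $U$ is killed at time $A_\zeta$.

(iii) Fix $t>0$. Almost surely $X$ is continuous at $t$, and then so is $V$. If also $V_t=0$, then $\eta_a$ is constant near $t$, so $X_t-X_{t-s}\le V_t-V_{t-s}\le0$ for all small $s>0$. The reversed process $(X_t-X_{(t-s)-})_{s<t}$ has the law of $(X_s-X_0)_{s<t}$, so this event is null by (F2). Fubini's theorem concludes the proof.
\end{proof}

\subsection{The martingale problem}

\begin{proposition}\label{prop:mart}
Let $f\in\Dom(G^-)$ and $h=G^-f$. Then
\[
f(U_t)-\int_0^th(U_s)\,\dd s
\]
is a martingale with respect to $(\mathcal F_{\tau_t})_{t\ge0}$.
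\end{proposition}
\begin{proof}
We extend $f$ to the line, apply Lemma \ref{lem:ito} to the extension, and then change the clock.

\medskip
[\textit{Step (i)}] By Lemma \ref{lem:inv}, $f=b+cW+W\star h$ on $[0,a]$. Here $b=0$ if $\bR=\bD$, and $c=0$ otherwise. Define on $\R$
\[
H=h\,\mathbf 1_{I\cap(0,a]},\qquad F=b+cW+W\star H .
\]
Then $F$ is continuous, equals $f$ on $[0,a]$ and equals $b$ on $(-\infty,0]$. Since $V$ has no upward jumps, $F(V_\zeta)=0$ on $\{\zeta<\infty\}$.

We claim that $F(V_{t\wedge\zeta})$ is bounded by a constant. If $\bL\neq\bN$, this holds because $V_{t\wedge\zeta}\le a$. If $\bL=\bN$, the boundary condition at $a$ is $c+\int_0^ah(y)\,\dd y=0$. Hence
\[
F(z)=b+\int_0^a\big(W(z-y)-W(z)\big)h(y)\,\dd y,\qquad z\ge a,
\]
and this is bounded by \eqref{eq:incr}.

\medskip
[\textit{Step (ii)}] We show that
\[
M_t=F(V_{t\wedge\zeta})-\int_0^{t\wedge\zeta}H(V_s)\,\dd s
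\]
is a local martingale. Take probability densities $\rho_n\in C_c^\infty(-1/n,0)$. Take also uniformly bounded $h_n\in C_c^\infty(0,a+1)$ that converge to $H$ at every point; they exist because $H$ is a continuous function times the indicator of $(0,a)$ or $(0,a]$. Put
\[
F_n=b+W\star(c\rho_n+h_n).
\]
This function is smooth and constant on $(-\infty,-1]$. If $0$ is reflecting, then $c=0$ and $F_n$ is constant on $(-\infty,0]$. By \eqref{eq:sonine}, $\Phi\star F_n''=c\rho_n+h_n$. For $s<\zeta$ we have $c\rho_n(V_s)=0$, since either $c=0$ or $V_s>0$. So Lemma \ref{lem:ito} shows that
\[
M^n_t=F_n(V_{t\wedge\zeta})-\int_0^{t\wedge\zeta}h_n(V_s)\,\dd s+F_n'(a)\,\eta_a(t\wedge\zeta)
\]
is a local martingale.

As $n\to\infty$, $F_n\to F$ pointwise and boundedly on every half-line $(-\infty,j]$. Since $W'$ is locally integrable and continuous at $a$,
\[
F_n'(a)=W'\star(c\rho_n+h_n)(a)\longrightarrow cW'(a)+W'\star h(a)=f'(a).
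\]
Now $f'(a)=0$ if $a$ is reflecting, and $\eta_a\equiv0$ if it is not. Hence $M_t^n\to M_t$ for every $t$.

For $j>a$ let $\sigma_j=\inf\{t:t\vee V_t\vee\eta_a(t)\ge j\}$, so that $\sigma_j\to\infty$. The processes $V$ and $\eta_a$ have no upward jumps, so $M^n_{t\wedge\sigma_j}$ is bounded uniformly in $n$ and $t$. By dominated convergence, $M_{t\wedge\sigma_j}$ is a martingale.

\medskip
[\textit{Step (iii)}] If $s<\zeta$ and $V_s\in I$, then either $V_s\in(0,a]$, or $V_s=0$ and $0$ is reflecting. The second alternative takes up zero time by Lemma \ref{lem:paths}-(iii). So \eqref{eq:cov} and Lemma \ref{lem:paths}-(ii) give
\[
\int_0^{t\wedge\zeta}H(V_s)\,\dd s=\int_0^{t\wedge\zeta}h(V_s)\,\dd A_s=\int_0^{A_t}h(U_u)\,\dd u .
\]
Together with Step (i), this bounds $M$ on $[0,\tau_t]$ by a constant depending on $t$. Thus $M$ stopped at $\tau_t$ is a bounded martingale. By optional stopping, $(M_{\tau_t})_{t\ge0}$ is a martingale for $(\mathcal F_{\tau_t})_{t\ge0}$. Finally, $A_{\tau_t}=t$, and $F(V_{\tau_t\wedge\zeta})=f(U_t)$ by Step (i) and Lemma \ref{lem:paths}-(ii). Therefore $M_{\tau_t}=f(U_t)-\int_0^th(U_u)\,\dd u$.
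\end{proof}

\section{Identification of the semigroups}\label{sec:main}

We now combine Propositions \ref{prop:res} and \ref{prop:mart} to prove Theorem \ref{thm:intro}, and then record two consequences.

\subsection{Backward and forward equations}

\begin{theorem}\label{thm:main}
Assume (H0), let $\bL,\bR\in\{\bD,\bN,\bS\}$, and let $G^\pm$ be as in Table \ref{tab:main}.
\begin{enumerate}[(i)]
\item The process $\Y{LR}$ is a Feller process on $\Omega$, and its semigroup $P^-$ on $C_0(\Omega)$ has generator $G^-$.
\item The operator $G^+$ generates a strongly continuous contraction semigroup $P^+$ on $L^1[-1,1]$, and $\langle P_t^-g,p\rangle=\langle g,P_t^+p\rangle$ for all $g\in C_0(\Omega)$ and $p\in L^1[-1,1]$. In particular, if $\Y{LR}_0$ has density $p$, then the law of $\Y{LR}_t$ on $\Omega$ has density $P_t^+p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $g\in C_0(\Omega)$, $q>0$ and $f=R_q^-g$, so that $G^-f=qf-g$. For $s,t\ge0$ and $B\in\mathcal F_{\tau_s}$, Proposition \ref{prop:mart} gives
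\[
\E_x[f(U_{s+t});B]=\E_x[f(U_s);B]+\int_0^t\E_x[(qf-g)(U_{s+u});B]\,\dd u .
\]
Multiplying by $qe^{-qt}$ and integrating over $t>0$, we find
\begin{equation}\label{eq:key}
\E_x\big[R_q^-g(U_s);B\big]=\int_0^\infty e^{-qt}\,\E_x\big[g(U_{s+t});B\big]\,\dd t .
\end{equation}
In particular $R_q^-g(x)=\int_0^\infty e^{-qt}\E_x[g(U_t)]\,\dd t$, because $U_0=x$. So $qR_q^-$ is a contraction. By right continuity of $U$, $qR_q^-g\to g$ pointwise and boundedly as $q\to\infty$. Consequently, a finite signed measure on $\Omega$ that annihilates $\Dom(G^-)$ is zero, and $\Dom(G^-)$ is dense by the Hahn--Banach theorem. By the Hille--Yosida theorem, $G^-$ generates a strongly continuous contraction semigroup $P^-$ with resolvent $R_q^-$.

Now \eqref{eq:key} says that the bounded right continuous functions $t\mapsto\E_x[P_t^-g(U_s);B]$ and $t\mapsto\E_x[g(U_{s+t});B]$ have the same Laplace transform. They are therefore equal, that is,
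\[
\E_x\big[g(U_{s+t})\,\big|\,\mathcal F_{\tau_s}\big]=P_t^-g(U_s).
\]
Hence $P^-$ is positive, and $U$ is a Markov process with Feller semigroup $P^-$. Like every right continuous process with a Feller semigroup, it is strong Markov.

(ii) The $L^1$ norm of $p$ is the supremum of $\langle g,p\rangle$ over the unit ball of $C_0(\Omega)$. By the duality in Proposition \ref{prop:res}, $qR_q^+$ is thus a contraction. The same proposition shows that $G^+$ is densely defined, so it generates a strongly continuous contraction semigroup $P^+$. The bounded continuous functions $t\mapsto\langle P_t^-g,p\rangle$ and $t\mapsto\langle g,P_t^+p\rangle$ have Laplace transforms $\langle R_q^-g,p\rangle$ and $\langle g,R_q^+p\rangle$. These agree, and hence so do the functions.
\end{proof}

The following identities in law, known from \cite[Lemma 2]{Ber92} and \cite[Corollary 5.2]{BKT2}, were not used above.

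\begin{corollary}
Assume (H0). For each $\bL$, the processes $\Y{LN}$ and $\Y{LN^*}$ have the same law.
\end{corollary}
\begin{proof}
They are Feller processes with the same generator.
\end{proof}

\subsection{Resolvent measures}

Let $Z^{(q)}=1+q\,(1\star W^{(q)})$. Then $Ek_\bD=W^{(q)}$, $Ek_\bN=Z^{(q)}$ and $Ek_{\bS}=(W^{(q)})'$. Returning to the interval $[-1,1]$, formula \eqref{eq:res} gives the resolvents of \cite{Ber97,Pis03,Pis04} and \cite[Section 5.3]{BKT2} in a single expression.

\begin{corollary}
Assume (H0), and let $q>0$ and $\bR\in\{\bD,\bN\}$. The $q$-resolvent measure of $\Y{LR}$ started at $x\in\Omega$ has density
\[
y\mapsto\frac{Ek_\bR(1-x)\;Ek_\bL(1+y)}{\kappa}-W^{(q)}(y-x),\qquad y\in(-1,1).
\]
Here $\kappa=Ek_\bL(2)$ if $\bR=\bD$. In the cases $\mathrm{DN}$, $\mathrm{NN}$ and $\mathrm{N^*N}$, the constant $\kappa$ equals $Z^{(q)}(2)$, $q\int_0^2Z^{(q)}(z)\,\dd z$ and $qW^{(q)}(2)$, respectively.
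\end{corollary}

\end{document}
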